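\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Monodromy of Nikulin quotients]{Monodromy of Nikulin quotients of lattice polarized families of K3 surfaces}
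\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doran, Harder, Novoseltsev and Thompson that the resolved quotient by a Nikulin involution of a family of K3 surfaces, polarized by its generic N\'eron-Severi lattice, is an $(N',G)$-polarized family. The Global Torelli Theorem and Nikulin's classification of coinvariant lattices are replaced by the calculation of one intersection number. The proof also identifies $G$ with the monodromy group of the eight fixed points, and adapts to symplectic automorphisms of any finite order.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lattice polarized K3 surfaces originate in the work of Nikulin \cite{nikulin} and Dolgachev \cite{dolgachev}. In \cite{dhnt}, Doran, Harder, Novoseltsev and Thompson adapted this notion to families in which monodromy moves the algebraic cycles. Roughly speaking, they call a family \emph{$(N,G)$-polarized} if its monodromy on a lattice $N$ of algebraic classes can be read off from the discriminant group of $N$, on which it acts through $G$. Our purpose is to give an elementary proof of their main theorem about such families, \cite[Theorem 3.3]{dhnt}.

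That theorem begins with a family $\calX$ whose generic N\'eron-Severi lattice has trivial monodromy, and with a Nikulin involution of its fibres. It asserts that the resolved quotient family $\calY$ is $(N',G)$-polarized for some $G$, where $N'$ is the generic N\'eron-Severi lattice of $\calY$. This is the basis for the process of undoing the Kummer construction in \cite[Sections 4 and 5]{dhnt}.

The proof in \cite{dhnt}, which is the only one known to us, is indirect. By the Global Torelli Theorem, a nontrivial monodromy transformation of $N'$ that is trivial on the discriminant group would come from a symplectic automorphism of a fibre of $\calY$. By Nikulin's classification, the coinvariant lattice of this automorphism has rank at least $8$. This forces it to be the Nikulin lattice, contradicting a further result of Nikulin that coinvariant lattices contain no roots.

We need none of these results. Monodromy acts on $N'$ by permuting the eight exceptional curves. As K3 surfaces are simply connected, any two of these curves are joined by a topological $2$-cycle that misses the other six. If monodromy moves a curve, then two such cycles produce an intersection number equal to $-\frac12$, and this shows that the discriminant group is moved as well.

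The ingredients of this argument have precedents. The use of the fundamental group of the complement of the exceptional curves goes back to Nikulin \cite{nikulin} and Xiao \cite{xiao}. Van Geemen and Sarti \cite[proof of Lemma 1.10]{vgs} observe that the permutation group $S_8$ is the orthogonal group of the discriminant form of the Nikulin lattice; our intersection number expresses the faithfulness of this action. The first step of our proof re-proves \cite[Corollary 3.2]{dhnt} for involutions, and permutations of the exceptional curves are used in \cite[Section 4.3]{dhnt}, once the theorem is known, to compute $G$ for certain families of Kummer surfaces. Our contribution is to show that these elementary considerations already prove the theorem.

\medskip

The paper is organized as follows. Section \ref{sec:families} recalls the definitions and deals with a preliminary matter, the extension of an involution from one fibre to the family. In \cite[Corollary 2.12]{dhnt} this extension is asserted to exist over the whole base. Proposition \ref{prop:extend} constructs it over a maximal Zariski open set, and the example in Section \ref{sec:example} shows that this set can be smaller than the base, so that this assertion needs a small correction. Whenever the quotient family of \cite[Theorem 3.3]{dhnt} is defined, no fibre is removed and we recover that theorem exactly.

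Section \ref{sec:involutions} contains the proof itself, which consists of two short lemmas followed by Theorem \ref{thm:main}. Finally, it is remarked in \cite{dhnt} that the original argument does not carry over to other symplectic automorphisms. In Section \ref{sec:higher}, which is not needed for the main theorem, we show that ours does.

\section{Families of K3 surfaces}\label{sec:families}

In this section we fix our terminology, following \cite[Section 2]{dhnt}, and discuss the extension of automorphisms. We work over $\C$ throughout.

\subsection{Lattice polarizations and monodromy}

By a \emph{family of K3 surfaces} we mean a smooth projective morphism $\pi\colon\calX\to U$ with K3 fibres $X_u$, over a smooth irreducible quasiprojective variety, together with a line bundle $\calL$ that is ample and primitive on each fibre. The integral classes that remain of type $(1,1)$ under all parallel transport form a primitive local subsystem $\mathcal{NS}(\calX)\subset R^2\pi_*\Z$. Its stalk is the \emph{generic N\'eron-Severi lattice}, and is equal to $\NS(X_u)$ for very general $u$.

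For a non-degenerate lattice $N$, let $A_N=N^*/N$ be the discriminant group, let $b_N$ be its $\Q/\Z$-valued bilinear form, and let $\alpha_N\colon \mathrm{O}(N)\to\Aut(A_N)$ be the natural map.

\begin{defn}\label{def:polarized}
Let $\calN\subset\mathcal{NS}(\calX)$ be a primitive local subsystem with stalk $N$ that contains the class of $\calL$, and let $\Gamma\subset\mathrm{O}(N)$ be its monodromy group. We say that $\calX$ is \emph{$N$-polarized} if $\Gamma$ is trivial. Given a subgroup $G\subset\Aut(A_N)$, we say that $\calX$ is \emph{$(N,G)$-polarized} if $\alpha_N$ maps $\Gamma$ injectively into $G$, and \emph{minimally} so if in addition $\alpha_N(\Gamma)=G$.
\end{defn}

Note that if $N\cong\NS(X_p)$ for some $p\in U$, then $\calN_p=\NS(X_p)$ by primitivity. In this case we identify both lattices with $N$.

\subsection{Extending symplectic automorphisms}

An automorphism of a K3 surface is \emph{symplectic} if it preserves the holomorphic $2$-form, and a \emph{Nikulin involution} is a symplectic automorphism of order $2$. To extend such automorphisms we use three standard facts.
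\begin{enumerate}[(a)]
\item The automorphism group of a K3 surface acts faithfully on $H^2$ \cite[Proposition 15.2.1]{huybrechts}.
\item A K3 surface has a universal deformation, whose period map is a local isomorphism (the Local Torelli Theorem \cite[Section 6.2]{huybrechts}).
\item In a flat projective family, the automorphisms of fibres whose graphs have a given Hilbert polynomial are parametrized by a scheme quasiprojective over the base \cite[Section 4]{grothendieck}.
\end{enumerate}

\begin{proposition}\label{prop:extend}
Let $\calX\to U$ be an $N$-polarized family with $N\cong\NS(X_p)$, and let $\tau$ be a symplectic automorphism of $X_p$ of finite order $n$. Then there is a largest Zariski open neighbourhood $U^\circ$ of $p$ over which $\tau$ extends to a fibrewise automorphism of $\calX$. The extension is symplectic of order $n$ on every fibre.
\end{proposition}

\begin{proof}
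For any integral class $x$, the class $\tau^*x-x$ is orthogonal to the $2$-form, so lies in $N$. Thus $\tau^*$ is trivial on $N^\perp$, whilst monodromy is trivial on $N$. Both preserve these two lattices, so they commute. Hence $\tau^*$ extends to an automorphism $\theta$ of $R^2\pi_*\Z$. It is trivial on $\calN^\perp$, so it fixes the $2$-form of every fibre.

Let $I$ be the reduced scheme of pairs $(u,\varphi)$ with $\varphi\in\Aut(X_u)$ and $\varphi^*=\theta_u$. This condition on $\varphi^*$ is open and closed, and it determines the Hilbert polynomial of the graph by Riemann-Roch. So $I$ is quasiprojective by (c), and $I\to U$ is injective by (a).

Given $(u,\varphi)\in I$, the automorphism $\varphi$ acts on the universal deformation of $X_u$. By (b), it acts fibrewise over the locus of periods fixed by $\theta_u$. Near $u$ the family $\calX$ is pulled back from this locus, so $I\to U$ has a local holomorphic section through $(u,\varphi)$. Therefore $I\to U$ is an injective local biholomorphism, hence an open immersion. Over its image $U^\circ$ the universal automorphism extends $\tau$; it is symplectic on every fibre, and has order $n$ there by (a). Any other extension of $\tau$ also acts on cohomology as $\theta$, so $U^\circ$ is the largest possible open set.
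\end{proof}

\subsection{A non-extendable example}\label{sec:example}

It is well known that flops can obstruct the extension of automorphisms over special fibres; see \cite{matsumoto}, and \cite{ae} for the effect of the same phenomenon on lattice polarizations. Here we check that $U^\circ\neq U$ can occur for a Nikulin involution, using the elliptic K3 surfaces of \cite[Section 4]{vgs}. This example plays no part in the later proofs.

Choose general polynomials $a(t)$ and $d(t)$ of degrees $4$ and $6$, and consider the projective Weierstrass surfaces
\[ y^2=x(x^2+ax+b),\qquad b=(t^2-s^2)\,d(t). \]
The parameter $s$ ranges over the open set $U\subset\C$ consisting of $0$ and the values for which $b(a^2-4b)$ has $16$ distinct roots. These surfaces are singular exactly where $x=y=b=0$, and there the Morse lemma with parameters puts the family in the form $\xi\eta=b^2$. The singular locus consists of six curves over the roots of $d$ and the two curves $Z_\pm=\{x=y=0,\ t=\pm s\}$.

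Blow up the first six curves and then $Z_+$. This changes the local equation $\xi\eta=(t-s)^2(t+s)^2$ to $\xi'\eta'=(t+s)^2$, the other charts being smooth over $U$. So blowing up the proper transform of $Z_-$ gives a smooth projective family of K3 surfaces, and the last exceptional divisor meets each fibre $X_s$ in a smooth rational curve $\Theta_s$. For $s\neq0$ this curve is a component of an $I_2$ fibre, whilst $\Theta_0$ is a component of an $I_4$ fibre.

Monodromy on $\mathcal{NS}(\calX)$ fixes an ample class, so is finite by the Hodge index theorem. After a finite \'etale base change, the family is therefore $N$-polarized with $N=\NS(X_p)$ for very general $p$. (As the base is a curve, Tsen's theorem allows us to take $\calL$ primitive.)

Translation by the $2$-torsion section $x=y=0$ is a Nikulin involution of $X_p$. It exchanges the components of each $I_2$ fibre, so it takes $[\Theta_p]$ to $f-[\Theta_p]$, where $f$ is the class of an elliptic fibre. If it extended over a point with $s=0$, then $X_0$ would contain an irreducible curve of class $f-[\Theta_0]$. This would be a fibre component having intersection number $2$ with a component of an $I_4$ fibre, which is impossible.

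\section{Nikulin involutions in families}\label{sec:involutions}

We now turn to the main theorem. Throughout this section $\calX\to U$ is an $N$-polarized family with $N\cong\NS(X_p)$, and $\beta$ is a Nikulin involution of $X_p$, extended over $U^\circ$.

\subsection{The resolved quotient family}

A Nikulin involution has exactly eight fixed points \cite[Section 5]{nikulin}, so the fixed locus of $\beta$ is an \'etale cover of $U^\circ$ of degree $8$. Blowing it up, with exceptional divisor $E$, and then dividing by $\beta$, we obtain morphisms of smooth families over $U^\circ$
\[ \calX|_{U^\circ}\xleftarrow{\ c\ }\widetilde{\calX}\xrightarrow{\ q\ }\calY. \]
The fibres of $\calY$ are K3 surfaces. Over $p$, the double cover $q$ is branched along eight disjoint $(-2)$-curves $F_1,\ldots,F_8\subset Y_p$, the isomorphic images of the exceptional curves $E_1,\ldots,E_8$.

To give $\calY$ the line bundle required of a family of K3 surfaces, write $q_*\calO=\calO\oplus\calB^{-1}$ and take $\Nm_q(c^*\calL)^{m}\otimes\calB^{-1}$ with $m\gg0$. Its pull-back by $q$ is $c^*(\calL\otimes\beta^*\calL)^m(-E)$. So it is ample on the fibres and, having degree $1$ on $F_1$, it is primitive.

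Let $N'=\mathcal{NS}(\calY)_p$ be the generic N\'eron-Severi lattice of $\calY$, which contains the classes $F_i$. Given a loop in $U^\circ$ based at $p$, we write $g$ for its action on cohomology and $\sigma\in S_8$ for its action on the fixed points, so that $gF_i=F_{\sigma(i)}$.

\begin{lemma}\label{lem:formula}
For every $z\in N'\otimes\Q$ we have
\begin{equation}\label{eq:formula}
gz-z=\frac12\sum_{i=1}^8\langle z,F_i\rangle\,(F_i-F_{\sigma(i)}).
\end{equation}
\end{lemma}

\begin{proof}
The class $v=z+\frac12\sum_i\langle z,F_i\rangle F_i$ is orthogonal to every $F_i$. So $q^*v$ is an algebraic class orthogonal to every $E_i$, that is, $q^*v=c^*w$ for some $w\in\NS(X_p)\otimes\Q$. By hypothesis $gw=w$. Since $c^*$ and $q^*$ commute with monodromy and $q^*$ is injective, we find that $gv=v$, which is Equation \eqref{eq:formula}.
\end{proof}

\subsection{Monodromy and the discriminant group}

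It remains to find integral classes against which the right hand side of Equation \eqref{eq:formula} can be tested. These need not be algebraic.

\begin{lemma}\label{lem:cycles}
For any $i\neq j$ there is a class $x_{ij}\in H^2(Y_p,\Z)$ such that $\langle x_{ij},F_k\rangle=\delta_{ik}-\delta_{jk}$ for all $k$.
\end{lemma}

\begin{proof}
The complement of the eight fixed points in $X_p$ is simply connected, and is an unramified double cover of $V=Y_p\setminus\bigcup_kF_k$. Hence $\pi_1(V)=H_1(V,\Z)=\Z/2\Z$. Let $D_i$ be a small holomorphic disc that meets $F_i$ transversely in one point. As $q$ is branched along $F_i$, the loop $\partial D_i$ does not lift to a loop, so it is the nonzero element of $H_1(V,\Z)$. The same holds for $\partial D_j$, so $\partial D_i-\partial D_j=\partial C$ for some $2$-chain $C$ in $V$. Take $x_{ij}$ to be the Poincar\'e dual of the cycle $D_i-D_j-C$.
\end{proof}

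With this in hand we can prove the main result. When $\beta$ extends over all of $U$ we have $U^\circ=U$, and the statement is \cite[Theorem 3.3]{dhnt} together with a description of $G$.

\begin{theorem}\label{thm:main}
Let $\calX\to U$ be an $N$-polarized family of K3 surfaces with a fibre $X_p$ that satisfies $\NS(X_p)\cong N$ and carries a Nikulin involution $\beta$. Let $\calY\to U^\circ$ be the resolved quotient family, with generic N\'eron-Severi lattice $N'$. Then $\calY$ is minimally $(N',G)$-polarized, for a subgroup $G\subset\Aut(A_{N'})$ isomorphic to the group of permutations that monodromy induces on the eight fixed points of $\beta$.
\end{theorem}

\begin{proof}
It suffices to show that, for any loop, the three conditions
\[ \sigma=\Id,\qquad g|_{N'}=\Id,\qquad \alpha_{N'}(g)=\Id \]
are equivalent. The first implies the second by Lemma \ref{lem:formula}, and the second clearly implies the third.

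So suppose that $\sigma\neq\Id$, and number the curves so that $\sigma(1)=2$. Let $z$ be the orthogonal projection of $x_{13}$ to $N'\otimes\Q$. It pairs with $N'$ exactly as $x_{13}$ does, so $z\in(N')^*$, and Lemma \ref{lem:formula} gives
\[ gz-z=\tfrac12\,(F_1-F_2-F_3+F_{\sigma(3)}). \]
Choose an index $k\notin\{1,2,3,\sigma(3)\}$. Since $\sigma(3)\neq2$, we have
\[ \langle gz-z,\,x_{2k}\rangle=-\tfrac12. \]
Thus $gz-z$ is not an integral class. In particular it does not lie in $N'$, so $\alpha_{N'}(g)\neq\Id$.
\end{proof}

\begin{remark}
Even when $U^\circ\neq U$, the local system $\mathcal{NS}(\calY)$ extends over the whole of $U$, with the same monodromy group $G$. Indeed, $\pi_1(U^\circ,p)\to\pi_1(U,p)$ is surjective, and a loop in its kernel acts trivially on all of $H^2(X_p,\Z)$. For such a loop, the proof of Lemma \ref{lem:formula} applies to every $z\in H^2(Y_p,\Q)$. The calculation above may then be made with $z=x_{13}$ itself, for which $gz-z$ is integral, so $\sigma=\Id$.
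\end{remark}

\section{Application to automorphisms of higher order}\label{sec:higher}

We conclude by applying the same method to a symplectic automorphism $\tau$ of $X_p$ of any finite order $n\geq2$, keeping the assumptions on $\calX$ from Section \ref{sec:involutions}. By \cite[Section 5]{nikulin} we have $n\leq8$, and for $n=2,\ldots,8$ the number of fixed points of $\tau$ is $8,6,4,4,2,3,2$ respectively.

By Proposition \ref{prop:extend}, the group $\Sigma=\langle\tau\rangle$ acts on $\calX$ over $U^\circ$. Linearizing the stabilizers shows that the singularities of the quotient are locally trivial families of rational double points of type $A$. Repeatedly blowing them up gives a smooth projective morphism $\calY\to U^\circ$ with K3 fibres. Let $N'$ be its generic N\'eron-Severi lattice.

\begin{proposition}\label{prop:higher}
The map $\alpha_{N'}$ is injective on the monodromy group of $\mathcal{NS}(\calY)$.
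\end{proposition}

\begin{proof}
Let $R\subset N'$ be the lattice spanned by the exceptional curves in $Y_p$, and let $V$ be the complement of these curves. A monodromy transformation $g$ permutes the curves. The rational classes orthogonal to $R$ are identified with $H^2(X_p/\Sigma,\Q)=H^2(X_p,\Q)^\Sigma$, compatibly with Hodge types and with monodromy, so $g$ is trivial on $N'\cap R^\perp$.

As in Lemma \ref{lem:cycles}, we have $H_1(V,\Z)=\Sigma$. The group $A_R$ is the orthogonal sum of the first homology groups of the links of the singular points, which are the corresponding stabilizers in $\Sigma$. In the exact sequence
\[ H_2(Y_p,\Z)\longrightarrow H_2(Y_p,V;\Z)=R^*\longrightarrow H_1(V,\Z)=\Sigma, \]
the second map factors through the map $\varepsilon\colon A_R\to\Sigma$ given by the inclusions of these stabilizers. So the image of $H^2(Y_p,\Z)$ in $A_R$ is $K=\ker\varepsilon$. Moreover $\varepsilon\circ g=\varepsilon$, because the $\Sigma$-cover of $V$ extends over the family.

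Now assume that $\alpha_{N'}(g)=\Id$. If $z$ and $r$ are the projections of an integral class to $N'\otimes\Q$ and $R\otimes\Q$, then $gr-r=gz-z\in N'$. Pairing this with a second integral class gives
\begin{equation}\label{eq:pairing}
b_R(gx-x,\,y)=0\qquad\text{for all }x,y\in K.
\end{equation}

The $i$th fixed point of $\tau$ contributes a summand of $A_R$ of order $n$, with a unique generator $e_i$ such that $\varepsilon(e_i)=\tau$. Hence $ge_i=e_{\sigma(i)}$ for some permutation $\sigma$. Suppose that $\sigma\neq\Id$, say $\sigma(1)=2$. Then $\lambda=b_R(e_1,e_1)=b_R(e_2,e_2)$ has order $n$ in $\Q/\Z$, and the following choices contradict Equation \eqref{eq:pairing}. In the first row $k\notin\{1,2,3,\sigma(3)\}$, which is possible since there are at least six fixed points.
\[
\begin{array}{|c|c|c|c|}
\hline
n & x & y & b_R(gx-x,y)\\
\hline
2,3 & e_1-e_3 & e_2-e_k & \lambda\\
4 & e_1-e_3 & e_2-e_1 & 2\lambda\text{ or }3\lambda\\
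\geq5 & e_1-e_2 & e_2-e_1 & 3\lambda\text{ or }4\lambda\\
\hline
\end{array}
\]

Therefore $ge_1=e_1$, so $b_R(gx-x,y)$ is unchanged when a multiple of $e_1$ is added to $x$ or to $y$. Since $A_R=K+\Z e_1$, Equation \eqref{eq:pairing} holds on all of $A_R$, and $g$ acts trivially there. In particular $g$ preserves each chain of exceptional curves. It cannot reverse a chain of length $l\geq2$, as this would act by $-1$ on the summand $\Z/(l+1)\Z$. So $g$ is trivial on $R$, and hence on $N'$.
\end{proof}

\begin{thebibliography}{DHNT15}

\bibitem[AE25]{ae}
V. Alexeev and P. Engel, \emph{On lattice-polarized K3 surfaces}, arXiv:2505.22557.

\bibitem[DHNT15]{dhnt}
C. F. Doran, A. Harder, A. Y. Novoseltsev, and A. Thompson, \emph{Families of lattice polarized K3 surfaces with monodromy}, Int. Math. Res. Not. (2015), no. 23, 12265--12318, arXiv:1312.6434.

\bibitem[Dol96]{dolgachev}
I. V. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), no. 3, 2599--2630.

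\bibitem[Gro61]{grothendieck}
A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp. 221, 1960/61.

\bibitem[Huy16]{huybrechts}
D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Studies in Advanced Mathematics, vol. 158, Cambridge University Press, 2016.

\bibitem[Mat16]{matsumoto}
Y. Matsumoto, \emph{Extendability of automorphisms of K3 surfaces}, arXiv:1611.02092.

\bibitem[Nik80]{nikulin}
V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. \textbf{38} (1980), 71--135.

\bibitem[vGS07]{vgs}
B. van Geemen and A. Sarti, \emph{Nikulin involutions on K3 surfaces}, Math. Z. \textbf{255} (2007), no. 4, 731--753, arXiv:math/0602015.

\bibitem[Xia96]{xiao}
G. Xiao, \emph{Galois covers between K3 surfaces}, Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), no. 1, 73--88.

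\end{thebibliography}

\end{document}
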